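\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\nn}{\mathsf n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}

\title{\bf Finite-time vacuum formation in quantum drift-diffusion equations
with a smooth external potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that strict positivity of the density can be lost in finite time in both nonlinear
quantum drift-diffusion models of semiconductor theory: the fourth-order density-gradient
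equation, and the nonlocal entropic model of Degond, M\'ehats and Ringhofer.
In every dimension, including dimension one, and for every smooth initial state, there is a
time-dependent external potential, of class $C^\infty$ up to the final time, under which the
density reaches zero and the quantum chemical potential blows up. The logarithm of the final
density behaves like $-c|x_1|^{-a}$, with any prescribed $a\in(0,1)$.
For the fourth-order equation this range is optimal in dimension one, and, for suitable data,
the potential can be taken arbitrarily small in any $C^k$ norm.
\end{abstract}

\section{Introduction}

Quantum drift-diffusion (QDD) equations describe the electrons of a small semiconductor device
through their position density $n$ alone. They are obtained from kinetic models when collisions
are frequent, and the usual way to justify this reduction is to expand around a regular solution
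of the limit equation. Manzini and Frosali \cite{MF} do so for a high-field Wigner-BGK equation.
Their limit equation is linear, its solutions stay regular, and the expansion holds on every
bounded time interval. The models that motivate their work are nonlinear. One is the
density-gradient equation \cite{AI}, a fourth-order equation containing the Bohm potential;
at zero temperature and zero field it is the Derrida-Lebowitz-Speer-Spohn (DLSS) equation
\cite{DLSS}. The other is the nonlocal model derived by entropy minimization in \cite{DMR},
following \cite{DR}. For these models the first step of the same programme is already a problem:
given a smooth potential and a smooth positive initial density, does the solution stay smooth
and positive?

For the classical drift-diffusion equation the maximum principle gives an affirmative answer,
whether or not the potential depends on time. For the DLSS equation the question goes back to
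Bleher, Lebowitz and Speer \cite{BLS}, who proved that a classical solution on the circle can
cease to exist only by touching zero. Later work has gone around the question by means of
nonnegative weak solutions. These exist globally \cite{JP,JM,GST}, they are unique in a suitable
class \cite{Fi}, and they have recently been organized into a canonical contraction semigroup
\cite{MSS}; for classical solutions with general data, only local existence is available
in \cite{MSS}. For the nonlocal model, an implicit time discretization preserves positivity
\cite{GM}. Pinaud \cite{Pi} constructs solutions of the continuous problem in one dimension near
equilibrium, and this restriction on the data is what provides his lower bound on the density.
Such lower bounds also enter the existence theory for the underlying kinetic equation \cite{MP}
and the relaxation limit from quantum hydrodynamics \cite{AMZ}. We know of no published example,
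for either model, in which a smooth positive solution reaches zero.

In this paper we show that, for smooth time-dependent potentials, the answer is negative for
both models and in every dimension. Fix $T>0$, $0<a<1$ and any smooth initial state on the torus.
We construct a potential $V$, smooth on the \emph{closed} interval $[0,T]$, such that the
solution is classical on $[0,T)$ and
\begin{equation}\label{eq:intro}
\log\min_x n(t,x)\sim-2\,(T-t)^{-a/(4+2a)},\qquad \log n(T,x)\sim-c\,|x_1|^{-a},
\end{equation}
as $t\to T$ and $x_1\to0$ respectively (Theorem~\ref{thm:main}). The applied field vanishes to
infinite order at the points where the vacuum appears. For the fourth-order equation we can make
$V$ vanish to infinite order at $t=T$ on the whole torus, so that arbitrarily small potentials
produce vacuum from suitable data (Theorem~\ref{thm:small}). For that equation in one dimension,
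no exponent $a\ge1$ can occur (Lemma~\ref{lem:log}). Our potentials depend on time, and we do not
decide the original question of \cite{BLS}, in which $V=0$.

The singularity is a potential barrier that the solution builds by itself. Under a high barrier
the density is exponentially small, and its logarithm obeys, to leading order, a $4$-Laplacian
diffusion equation with the direction of time \emph{reversed}. A solution of this diffusion
equation that smooths out the singular datum $-|x|^{-a}$ therefore describes the formation of
vacuum. We correct it until the force needed to sustain it is smooth. Each correction gains a
power of the distance to the singular point and loses a fixed number of derivatives. By inserting
a smoothing operator we obtain all the corrections at once, from a single fixed point. No
expansion of the nonlocal closure relation is needed, and the two models are treated together.

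The idea of producing a singularity from an approximate solution with a smooth residual has been
used for incompressible fluids; see \cite{CM}, and the account in \cite{LR} of OpenAI's
construction for the forced Navier-Stokes equations. Smoothing as a remedy for loss of derivatives
comes from the Nash-Moser method \cite{Mo}, and our weighted eigenfunction bounds are of Agmon's
type \cite{Ag}.

Section 2 presents the models and Section 3 the function spaces. The leading profile is found in
Section 4 and the equation for its correction in Section 5. Sections 6 and 7 contain the estimates
for the closure relation and for the linearized equation. The fixed point is obtained in
Section 8, and the main theorems are stated and proved in Section 9.

\section{Quantum drift-diffusion equations}

Let $\T=\R/2\mathbb Z$, represented by $[-1,1]$, and let $V=V(t,x)$, $x\in\T^d$, be the external
potential. After rescaling time and energies we may take $\hbar^2/2m$ and the mobility equal to
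one. The \emph{local} model, at temperature $\theta\ge0$, is
\begin{equation}\label{eq:L}
\p_tn+\nabla\cdot\Big(n\nabla\Big(\frac{\Delta\sqrt n}{\sqrt n}-\theta\log n-V\Big)\Big)=0 .
\end{equation}
For a real $A\in C^\infty(\T^d)$, let $E_0<E_1\le\dots$ be the eigenvalues of $-\Delta+A$, with
real orthonormal eigenfunctions $\psi_k$ and $\psi_0>0$. The \emph{nonlocal} model, at temperature
$\theta>0$, is
\begin{equation}\label{eq:N}
\p_tn+\nabla\cdot\big(n\nabla(A-V)\big)=0,\qquad n=\sum_{k\ge0}e^{-E_k/\theta}\psi_k^2 .
\end{equation}
The unknown $A$ is called the quantum chemical potential. Some authors place the external
potential in the Hamiltonian; this amounts to a shift of $A$.

Both equations conserve mass and are invariant under multiplication of $n$ by a positive constant.
We therefore take the mass equal to one, and put
\[
\begin{array}{lll}
\nn[A]=\psi_0^2, & \theta_0=\theta &\text{for the local model},\\[1mm]
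\nn[A]=Z^{-1}\sum_ke^{-E_k/\theta}\psi_k^2,\quad & \theta_0=0 \quad&\text{for the nonlocal model},
\end{array}
\]
where $Z=\sum_ke^{-E_k/\theta}$. Then both models read
\begin{equation}\label{eq:QDD}
\p_tn+\nabla\cdot\big(n\nabla(A-\theta_0\log n-V)\big)=0,\qquad n=\nn[A].
\end{equation}
Indeed, $\Delta\sqrt n/\sqrt n=A-E_0$ in the first case, and in the second case one recovers
\eqref{eq:N} by adding $\theta\log Z$ to $A$.

A \emph{classical solution} on a time interval $I$ is a solution of \eqref{eq:QDD} with
$A\in C^\infty(I\times\T^d)$. Its density is smooth and positive, by the smooth dependence of the
ground state and of the heat kernel on parameters. For the local model, every smooth positive
density of mass one equals $\nn[A]$ with $A=\Delta\sqrt n/\sqrt n$.

\begin{lemma}\label{lem:uniq}
Let $V$ be smooth. Two classical solutions of \eqref{eq:QDD} with the same initial density have
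the same density on their common interval of existence.
\end{lemma}

\begin{proof}
The map $\nn$ is the derivative of $A\mapsto E_0$, respectively of $A\mapsto-\theta\log Z$. These
functionals are concave, by the Rayleigh and Gibbs variational principles. Hence, with
$B_i=A_i-\theta_0\log n_i$, we have $\int(n_1-n_2)(B_1-B_2)\le0$. Let $v_2=\nabla(B_2-V)$, and let
$\zeta$ solve $-\nabla\cdot(n_1\nabla\zeta)=n_1-n_2$. Then
\[
\frac12\frac{d}{dt}\int n_1|\nabla\zeta|^2=\int(n_1-n_2)(B_1-B_2)
+\int n_1\nabla\zeta\cdot\nabla(v_2\cdot\nabla\zeta)-\frac12\int\p_tn_1|\nabla\zeta|^2 .
\]
Second derivatives of $\zeta$ occur only in $\frac12\int n_1v_2\cdot\nabla|\nabla\zeta|^2$, which
we integrate by parts. On compact time intervals the right-hand side is thus at most
$C\int n_1|\nabla\zeta|^2$, and Gronwall's lemma applies.
\end{proof}

The next lemma limits the possible shape of a vacuum. It is the logarithmic entropy estimate used
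in \cite{JP}, written with a potential.

\begin{lemma}\label{lem:log}
Let $d=1$, let $V$ be bounded, and let $n$ be a classical solution of \eqref{eq:L} on $[0,T)$ that
extends continuously to $t=T$. Then $\log n(T,\cdot)\in L^1(\T)$.
\end{lemma}

\begin{proof}
Put $y=\log n$, so that $(\sqrt n)_{xx}/\sqrt n=\frac12y_{xx}+\frac14y_x^2$. Two integrations by
parts give
\[
\frac d{dt}\int y=\int\Big(\frac12y_{xx}+\frac14y_x^2-\theta y-V\Big)y_{xx}
=\int\Big(\frac12y_{xx}^2+\theta y_x^2-Vy_{xx}\Big)\ge-\frac12\int V^2 .
\]
Now apply Fatou's lemma to $n-\log n\ge0$.
\end{proof}

\section{The scales near the vacuum point}

Until Section 9 we take $d=1$ and use the reversed time $\tau=T-t$. We work on
$\Omega=(0,1]\times\T$ and on its half $\Omega_+=(0,1]\times[0,1]$. The words even and odd refer
to $x$.

Any even $A\in C^\infty(\Omega)$ solves \eqref{eq:QDD} for some potential. To see this, put
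\begin{equation}\label{eq:W}
n=\nn[A],\quad \Sigma=\tfrac12\log n,\quad v=\frac1n\int_0^xn_\tau\,dx',\quad
W=A_x-2\theta_0\Sigma_x-v .
\end{equation}
Since $n$ is even and has constant mass, $v$ and $W$ are smooth, odd and periodic. Then
\eqref{eq:QDD} holds with the periodic potential $V=\int_0^xW\,dx'$. Note that
\begin{equation}\label{eq:v}
v_x+2\Sigma_xv=2\Sigma_\tau,\qquad v(\tau,0)=0 .
\end{equation}
Our task is to find an $A$ that is singular at $(\tau,x)=(0,0)$, but whose force $W$ is smooth.

Fix $a\in(0,1)$ and set
\[
\beta=\frac1{4+2a},\quad\alpha=a\beta,\quad w=\tau^{\alpha+\beta},\qquad
\rho=|x|+\tau^\beta,\quad\ell=|x|+w,\quad\ve=\frac{\rho^{1+a}}{\ell}.
\]
The barrier will have $A\asymp\rho^{-2-2a}$, where $\asymp$ means that the ratio lies between two
positive constants. The tails of the density coming from its two sides meet in a layer of width
$w$, and $\ve$ is the local semiclassical parameter. We have
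\begin{equation}\label{eq:scales}
\tau\le w\le\ell\le\rho\le2,\qquad\rho^a\le\ve\le2,\qquad\ve(\tau,0)=1 .
\end{equation}

A \emph{weight} is a finite sum $m$ of products $\tau^{s_0}\rho^{s_1}\ell^{s_2}$ with real
exponents. For a smooth function on $\Omega$, or on $\Omega_+$, we define
\[
\|f\|_{m,j}=\max_{2i+k\le j}\ \sup\ m^{-1}\rho^{i/\beta}\ell^k\,|\p_\tau^i\p_x^kf| ,
\]
and we call $2i+k$ the \emph{order} of $\p_\tau^i\p_x^k$. Let $S(m)$ be the space where all these
norms are finite. We have $S(m)S(m')\subset S(mm')$, $\p_xS(m)\subset S(m/\ell)$ and
$\p_\tau S(m)\subset S(m\rho^{-4-2a})$, with the obvious bounds. For even or odd functions the
norms on $\Omega$ and on $\Omega_+$ coincide. Functions in $S(\rho^{s_1}\ell^{s_2})$ extend
smoothly to the points with $\tau=0$, $x\ne0$. By \eqref{eq:scales}, the space
\[
S(\rho^\infty)=\bigcap_{M>0}S(\rho^M)
\]
consists exactly of the smooth functions on $[0,1]\times\T$ that vanish to infinite order at
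$(0,0)$.

Constants $c,C>0$ may change from line to line and may depend on $a$ and $\theta$, but never on
$\tau$ or $x$. The following elementary lemma will be used repeatedly.

\begin{lemma}\label{lem:ode}
Let $m$ be a weight, and let smooth functions on $\Omega_+$ satisfy $g_x+\kappa g=f$, with
\begin{equation}\label{eq:kappa}
\kappa\ge c\rho^{-1-a}-C/\ell .
\end{equation}
\begin{enumerate}
\item[(i)] We have $\exp(-\int_{x'}^x\kappa)\le C$ for $x'\le x$. If, at a fixed $\tau$,
$|f|\le\rho^{-1-a}m$ and $|g(\tau,0)|\le m(\tau,0)$, then $|g|\le Cm$ at that $\tau$.
\item[(ii)] With a constant that also depends on $j$ and $\|\kappa\|_{\rho^{-1-a},j}$,
\[
\|g\|_{m,j}\le C\Big(\|f\|_{\rho^{-1-a}m,\,j}
+\max_{2i\le j}\,\sup_\tau\frac{\tau^i|\p_\tau^ig(\tau,0)|}{m(\tau,0)}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\ve\le4w/\ell$ for $x\le\tau^\beta$, and $\ve\le4x^a$ for $x\ge\tau^\beta$. Hence, for
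any $C_1$, the function $C_1/\ell-\frac c2\rho^{-1-a}$ is positive only inside a set
$\{x\le C_2w\}\cup\{x\ge1/C_2\}$. The integral of $1/\ell$ over that set is bounded independently
of $\tau$. Since $|m_x|\le Cm/\ell$, it follows that
\[
m(x')\exp\Big(-\int_{x'}^x\kappa\Big)\le C\,m(x)\exp\Big(-\frac c2\int_{x'}^x\rho^{-1-a}\Big),
\qquad x'\le x .
\]
This inequality and the variation of constants formula give (i).

For (ii) we use induction on the order. The function $g_{ik}=\p_\tau^i\p_x^kg$ satisfies an
equation with the same left-hand side. Its right-hand side consists of $\p_\tau^i\p_x^kf$ and of
products of derivatives of $\kappa$ with lower derivatives of $g$. It is therefore
$O(\rho^{-1-a}m_{ik})$, where $m_{ik}=m\rho^{-i/\beta}\ell^{-k}$. At $x=0$ we have
$g_{ik}=O(m_{ik})$. For $k=0$ this is the hypothesis. For $k\ge1$ it follows from the equation for
$g_{i,k-1}$, because $\rho^{1+a}=\ell$ at $x=0$. Now apply (i) with the weight $m_{ik}$.
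\end{proof}

\section{The problem with $\boldsymbol{\varepsilon=0}$}

Write $A=q^2$. Where $x>0$ and $\ve$ is small, the WKB approximation suggests $\Sigma_x\approx q$,
and \eqref{eq:v} suggests $v\approx\Sigma_\tau/q$. If the temperature term is neglected, the
equation $W=0$ becomes $\Sigma_\tau=2q^2q_x$, that is,
\begin{equation}\label{eq:bulk}
\p_\tau\Sigma_*=\tfrac23\,\p_x(q_*^3),\qquad q_*=\p_x\Sigma_* .
\end{equation}
This heuristic serves only to select the following profile.

\begin{proposition}\label{prop:profile}
Equation \eqref{eq:bulk} has a solution on $\Omega_+$ such that, for some $c_*>0$ and all $i,k$,
\begin{gather*}
-\Sigma_*\asymp\rho^{-a},\qquad q_*\asymp\rho^{-1-a},\qquad
|\p_\tau^i\p_x^k\Sigma_*|\le C_{ik}\,\rho^{-a-k-i/\beta},\\
\Sigma_*(\tau,0)=-\tau^{-\alpha},\qquad\Sigma_*(0^+,x)=-c_*x^{-a}.
\end{gather*}
\end{proposition}

\begin{proof}
Let $\Sigma_*=-\tau^{-\alpha}F(\xi)$ with $\xi=x/\tau^\beta$. Since $2\alpha+4\beta=1$, equation
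\eqref{eq:bulk} is equivalent to
\begin{equation}\label{eq:FP}
F'=-P,\qquad2P^2P'=\beta(aF-\xi P).
\end{equation}
We take $F(0)=1$ and $P(0)=P_0\in(0,\frac12]$, with $P_0$ small, and consider the maximal interval
$[0,\xi_*)$ on which $F,P>0$.

\emph{Global existence.} We have $P^3\le P_0^3+\frac32\alpha\xi$, and $P'>0$ whenever $\xi P<aF$.
So $\xi_*$ can be finite only if $F\to0$ there. As $\alpha<\frac16$, we get $P\le\frac34$ and
$F\ge\frac14$ on $[0,1]$. The function
\[
B=\xi F-\frac2{3\beta}P^3\qquad\text{satisfies}\qquad B'=(1-a)F .
\]
Hence $B(1)>0$ if $P_0$ is small. For $\xi\ge1$ we then have $\xi F>B\ge B(1)$, and so
$\xi_*=\infty$.

\emph{Behaviour at infinity.} The function $P$ is bounded, since $P'<0$ when $\xi P>a$. Therefore
\[
(\xi^{a-1}B)'=\frac{2(1-a)}{3\beta}\,\xi^{a-2}P^3
\]
is positive and integrable on $[1,\infty)$. Thus $\xi^{a-1}B$, and with it $\xi^aF$, tends to a
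limit $c_*\in(0,\infty)$. Next, $Y=\xi^{1+a}P$ satisfies
\[
\xi Y'=(1+a)Y+\Lambda\,(a\xi^aF-Y),\qquad\Lambda=\frac{\beta\xi^2}{2P^2}\ge c\,\xi^2 .
\]
For large $\xi$ the right-hand side equals $(\Lambda-1-a)(ac_*+o(1)-Y)$, so $Y\to ac_*$.

\emph{Derivatives.} We show by induction that $P^{(k)}=O(\xi^{-1-a-k})$. By the limits just found,
$PP'=\frac12\beta\xi\,(aF/(\xi P)-1)=o(\xi)$. Differentiating the second equation in \eqref{eq:FP}
$k\ge1$ times, we get, for some constant $b_k$,
\[
2P^2(P^{(k)})'+(\beta\xi+b_kPP')P^{(k)}=g_k .
\]
Here $g_k$ is a combination of $P^{(k-1)}$ and of products $P^{(k_1)}P^{(k_2)}P^{(k_3)}$ with
$k_1+k_2+k_3=k+1$ and all $k_l<k$. So $g_k=O(\xi^{-a-k})$. For large $\xi$ the coefficient of
$P^{(k)}$ exceeds $\beta\xi/2$, and $\pm C\xi^{-1-a-k}$ are a super- and a subsolution. This
completes the induction.

We have proved all the assertions with $i=0$. The bounds with $i\ge1$ follow inductively from
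\eqref{eq:bulk}, because $1/\beta=4+2a$.
\end{proof}

\section{The asymptotic ansatz}

The even extension of $q_*$ has corners at $x=0$ and $x=1$, which we round off. Let
$\chi\in C_c^\infty(-\frac12,\frac12)$ be even, with $0\le\chi\le1$ and $\chi=1$ on
$[-\frac14,\frac14]$. Put
\[
q_0=\chi(x)\Big[\chi\Big(\frac xw\Big)q_*(\tau,0)
+\Big(1-\chi\Big(\frac xw\Big)\Big)q_*(\tau,|x|)\Big]+1-\chi(x).
\]
This function is even and smooth on $\Omega$. On $0\le x\le w$ the difference
$q_*(\tau,x)-q_*(\tau,0)$ obeys the bounds of $S(w\rho^{-2-a})$. Hence
\begin{equation}\label{eq:q0}
q_0\asymp\rho^{-1-a},\qquad q_0\in S(\rho^{-1-a}),\qquad\p_xq_0\in S(\rho^{-2-a}).
\end{equation}
On $\Omega_+$ we have $q_0=q_*$ unless $x\le w$ or $x\ge\frac14$, and in these two regions
$\ve\ge c$. Consequently, on $\Omega_+$,
\begin{equation}\label{eq:q0q*}
q_0-q_*\in S(1/\ell),\qquad(q_0^3-q_*^3)_x\in S(\rho^{-4-3a}\ve).
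\end{equation}

We look for the chemical potential in the form
\begin{equation}\label{eq:ansatz}
A=q^2,\qquad q=q_0+\phi_x,\qquad\phi\in C^\infty(\Omega)\text{ odd}.
\end{equation}
Let $\Sigma,v,W$ be given by \eqref{eq:W}, and define
\begin{equation}\label{eq:LN}
\cL\phi=\phi_\tau-(2q_0^2\phi_x)_x,\qquad\cN[\phi]=qW+\cL\phi .
\end{equation}
Both functions are smooth and odd on $\Omega$. On $\Omega_+$ we define $G$ by
$\Sigma=\Sigma_*+\phi+G$. By \eqref{eq:v}, $qv=\Sigma_\tau-\frac12v_x-(\Sigma_x-q)v$. Together with
\eqref{eq:bulk}, this gives the exact identity
\begin{equation}\label{eq:Nexp}
\cN[\phi]=\tfrac23(q_0^3-q_*^3)_x+\big(2q_0\phi_x^2+\tfrac23\phi_x^3\big)_x
-2\theta_0q\Sigma_x-G_\tau+\tfrac12v_x+(\Sigma_x-q)v
\end{equation}
on $\Omega_+$. We shall solve $\cL\phi=\cN[\phi]$ up to an error in $S(\rho^\infty)$.

\section{Rigorous results: the density under the barrier}

We call $q\in S(\rho^{-1-a})$ \emph{admissible} if it is even and $q_0/2\le q\le2q_0$, and we write
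$[q]_j=\|q\|_{\rho^{-1-a},j}$. Whenever a constant depends on such a norm, the dependence is
nondecreasing. The following proposition is the only estimate that depends on the choice of model.

\begin{proposition}\label{prop:wkb}
Let $q$ be admissible and $\Sigma=\frac12\log\nn[q^2]$, for either model. Then, on $\Omega_+$ and
for every $j$,
\[
\|\Sigma_x-q\|_{1/\ell,\,j}+\max_{2i\le j}\,\sup_\tau|\p_\tau^i\Sigma(\tau,1)|\le C(j,[q]_{j+2}).
\]
\end{proposition}

We first prove three lemmata on $H=-\p_x^2+q^2$. Its even and odd eigenfunctions are the Neumann
and Dirichlet eigenfunctions on $[0,1]$. In each of the two classes the eigenvalues are simple, so
they form branches $(E,\psi)$, smooth in $\tau>0$, with $\|\psi\|_{L^2(\T)}=1$. We number the even
branches by $N\ge0$ and the odd ones by $N\ge1$, in increasing order. The min-max principle, with
test functions supported in $[\frac12,1]$ for the upper bound, gives
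\begin{equation}\label{eq:weyl}
\pi^2N^2\le E\le C(1+N)^2 .
\end{equation}
In this section $K$ denotes any quantity of the form $Ce^{CN}$, with $C$ independent of the branch.

\begin{lemma}\label{lem:spec}
For every branch and all $i,M\ge0$,
\[
|\p_\tau^iE|+\|\rho^{-M}\p_\tau^i\psi\|_{H^1(\T)}\le K,
\]
with constants depending on $i$, $M$ and $[q]_{2i}$.
\end{lemma}

\begin{proof}
\emph{A weighted inequality.} For $m=\rho^{-M}$ and a smooth real $h$ on $\T$,
\[
\int\big(|(mh)_x|^2+q^2m^2h^2\big)=\int m^2h\,(H-E)h+\int(Em^2+m_x^2)h^2 .
\]
If $c=c(M)$ is small, then $Em^2+m_x^2\le\frac12q^2m^2$ where $\rho\le c/(1+N)$. Elsewhere
$Em^2+m_x^2\le K$. Since $q$ is bounded below,
\begin{equation}\label{eq:agmon}
\|\rho^{-M}h\|_{H^1}\le C\|\rho^{-M}(H-E)h\|_{L^2}+K\|h\|_{L^2}.
\end{equation}
Taking $h=\psi$ gives the case $i=0$.

\emph{The spectral gap.} Let $(\tilde E,\tilde\psi)$ be another branch of the same parity, and
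suppose that $|E-\tilde E|\le1$ at some $\tau$. The set
$I=\{x:\rho\ge c(1+E)^{-1/(2+2a)}\}$ is an arc centred at $x=1$, or all of $\T$. For small $c$ we
have $q^2\ge16(1+E)$ outside $I$, so $\psi$ and $\tilde\psi$ have norm at most $\frac14$ in
$L^2(\T\setminus I)$. On $I$ we have $q^2\le C(1+E)$.

By parity, the Cauchy data of $\psi$ and $\tilde\psi$ at $x=1$ are proportional. After exchanging
the two functions if necessary, $h=\tilde\psi-\gamma\psi$ has zero data there for some
$|\gamma|\le1$. It solves $h''=(q^2-E)h+(E-\tilde E)\tilde\psi$. Gronwall's lemma for
$h'^2+(1+E)h^2$ gives $\|h\|_{L^2(I)}\le K|E-\tilde E|$. Thus
\[
1=\int_\T h\tilde\psi\le K|E-\tilde E|+\tfrac18 ,
\]
and $E$ is at distance at least $1/K$ from the other eigenvalues of its class.

\emph{Induction on $i$.} With superscripts denoting $\tau$-derivatives,
\[
(H-E)\psi^{(i)}=\sum_{l=1}^i\binom il\big(E^{(l)}-(q^2)^{(l)}\big)\psi^{(i-l)},
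\]
and each $(q^2)^{(l)}$ is bounded by a power of $1/\rho$. The scalar product with $\psi$ gives
$|E^{(i)}|\le K$. The right-hand side, multiplied by any $\rho^{-M}$, is then at most $K$ in $L^2$.
The component of $\psi^{(i)}$ orthogonal to $\psi$ has the parity of $\psi$, so it is bounded by
$K$ because of the gap. The component along $\psi$ is bounded by differentiating $\int\psi^2=1$.
Finally we apply \eqref{eq:agmon}.
\end{proof}

\begin{lemma}\label{lem:ground}
Let $p=\p_x\psi_0/\psi_0$. On $\Omega_+$ we have $\|p-q\|_{1/\ell,\,j}\le C(j,[q]_{j+1})$. Moreover
$\psi_0\ge c\exp(-C\rho^{-a})$, with constants depending on $[q]_1$.
\end{lemma}

\begin{proof}
We have $p_x+p^2=q^2-E_0$, $p(\tau,0)=0$ and $0\le E_0\le C$. First we show that $p\ge-C$ on
$\Omega_+$. Fix $r_0>0$ such that $q^2>E_0$ where $\rho\le r_0$. In that region $\psi_0$ is convex,
so $p\ge0$. Where $\rho\ge r_0/2$ we have $p_x\le C-p^2$. If $p$ were below a large negative
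constant at a point with $\rho\ge r_0$, it would reach $-\infty$ within distance $r_0/2$ on $\T$,
which is impossible.

The difference $g=p-q$ satisfies
\begin{equation}\label{eq:ric}
g_x+(2q+g)g=-q_x-E_0,\qquad g(\tau,0)=-q(\tau,0).
\end{equation}
The coefficient $2q+g=p+q$ satisfies \eqref{eq:kappa}, so Lemma~\ref{lem:ode}(i) gives
$|g|\le C/\ell$. In particular $|p|\le C\rho^{-1-a}$, and $\kappa=2p$ satisfies \eqref{eq:kappa}.

Now apply $\p_\tau^i\p_x^k$ to \eqref{eq:ric}. The terms containing $g_{ik}=\p_\tau^i\p_x^kg$ are
$\p_xg_{ik}+2p\,g_{ik}$. The remaining terms are a derivative of $q_x+E_0$, and products of a lower
derivative of $g$ with a derivative of $q$ or another lower derivative of $g$. The derivatives of
$E_0$ are bounded by Lemma~\ref{lem:spec}, and $1/\ell\le2\rho^{-1-a}$. The induction in the proof
of Lemma~\ref{lem:ode}(ii) therefore applies unchanged, with $m=1/\ell$.

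By Lemma~\ref{lem:ode}(i), $\psi_0(\tau,x)\le C\psi_0(\tau,1)$. The normalization then gives
$\psi_0(\tau,1)\ge c$. Integrating $p\le C\rho^{-1-a}$ from $x$ to $1$ gives the lower bound.
\end{proof}

\begin{lemma}\label{lem:excited}
For every branch, $u=\psi/\psi_0$ satisfies $\|u\|_{1,j}\le K$, with constants depending on $j$ and
$[q]_{j+1}$.
\end{lemma}

\begin{proof}
We work on $\Omega_+$. With $\lambda=E-E_0$ we have
\begin{equation}\label{eq:u}
u_{xx}+2p\,u_x=-\lambda u .
\end{equation}
For $2i\le j$ put $U=\p_\tau^iu$, $m=\rho^{-i/\beta}$ and $\tilde m=m(1+w/\ell^2)$. Since $m$ is
nonincreasing in $x$, we have $\int_x^1\tilde m\le2m(x)$. We prove by induction on $i$ that
\begin{equation}\label{eq:U}
|U|\le Km,\qquad|U_x|\le K\tilde m .
\end{equation}
By the induction hypothesis and the two preceding lemmata,
\[
U_{xx}+2p\,U_x=-\lambda U+f,\qquad|f|\le K\rho^{-1-a}\tilde m ,
\]
with $f=0$ if $i=0$. Fix $\tau$ and let $X=\max_x|U|/m$. Write $U_x=U_x(0)z+g$, where
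$z=\exp(-2\int_0^xp)$ and $g(0)=0$. Lemma~\ref{lem:ode}(i) and linearity give
\begin{equation}\label{eq:gz}
|g|\le K\tilde m+C\lambda X\rho^{1+a}m,\qquad
\frac{m(0)}w\,z\le C\,\frac{mw}{\ell^2}\le C\tilde m .
\end{equation}
Also $z\ge c$ on $[0,w]$, because $|p|\le C/w$.

Let $r=c_1/(1+N)$, where $c_1\in(0,1)$ will be chosen small. Where $\rho\ge r$ we have
$\psi_0\ge1/K$ by Lemma~\ref{lem:ground}, and hence $|U|\le Km$ by Lemma~\ref{lem:spec}. If
$\tau^\beta\ge r$, this already gives $X\le K$. Otherwise $w<r$ and $\rho\le2r$ on $[0,r]$, so that
\[
|U(r)|+\int_x^r|g|\le m(x)Y\quad(0\le x\le r),\qquad Y=K+C\lambda r^{2+a}X .
\]
For an even branch, $U_x(0)=0$. For an odd branch, $U(0)=0$, and integration of $U_x$ over $[0,r]$
gives $w|U_x(0)|\le Cm(0)Y$. In both cases, integration over $[x,r]$ and \eqref{eq:gz} give
$|U(x)|\le Cm(x)Y$. Therefore
\[
X\le K+C\lambda r^{2+a}X,
\]
where the displayed $C$ depends neither on $N$ nor on $c_1$. By \eqref{eq:weyl} we can fix $c_1$ so
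that the last term is at most $X/2$.

Thus $X\le K$ in all cases, and $|g|\le K\tilde m$. Integration of $U_x$ over $[0,w]$ now gives
$w|U_x(0)|\le Km(0)$. With \eqref{eq:gz}, this proves \eqref{eq:U}.

It remains to bound the higher $x$-derivatives. Since $\tilde m\le Cm/\ell$, we can apply
Lemma~\ref{lem:ode}(ii) to \eqref{eq:u}, with unknown $u_x$ and weight $1/\ell$. Together with
\eqref{eq:U} it gives, for $l<j$,
\[
\|u\|_{1,l+1}\le K+\|u_x\|_{1/\ell,\,l}\le K(1+\|u\|_{1,l}),
\]
and the lemma follows by induction on $l$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wkb}]
For the local model $\Sigma=\log\psi_0$, and the assertion follows from Lemmata~\ref{lem:spec}
and~\ref{lem:ground}. For the nonlocal model,
\[
\Sigma=\log\psi_0+\frac12\log\frac\Theta Z,\qquad
\Theta=\sum e^{-E/\theta}\Big(\frac\psi{\psi_0}\Big)^2,\qquad Z=\sum e^{-E/\theta},
\]
where the sums run over all branches. By \eqref{eq:weyl} and Lemmata~\ref{lem:spec}
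and~\ref{lem:excited}, each term has norm $\|\cdot\|_{1,j+1}$ at most $Ce^{CN-\pi^2N^2/\theta}$.
Both series therefore converge in this norm. Moreover $\Theta,Z\ge e^{-E_0/\theta}\ge c$. Hence
$\|\log(\Theta/Z)\|_{1,j+1}\le C(j,[q]_{j+2})$, and the assertion follows from the local case.
\end{proof}

\section{Solvability of the linearized bulk equation}

We now invert the operator $\cL$ of \eqref{eq:LN}, which is forward parabolic in $\tau$. Set
\[
\delta=\frac a8,\qquad\mu=\rho^{\delta-4-3a}\Big(\frac\rho\ell\Big)^{1/4},\qquad
\text{so that}\qquad\rho^\delta\mu=\rho^{-4-3a}\ve^{1/4}.
\]

\begin{proposition}\label{prop:lin}
The weight $\mu$ is integrable on $\Omega$. There is a linear map $f\mapsto\phi=\cL^{-1}f$, from
odd functions in $S(\mu)$ to odd smooth solutions of $\cL\phi=f$, such that
$\|\phi(\tau)\|_{L^1(\T)}\le\|f\|_{L^1(\Omega)}$ and, for every $j$,
\begin{equation}\label{eq:lin}
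\|\phi\|_{\rho^{\delta-a},\,j}+\|\phi_x\|_{\rho^{\delta-a-1},\,j}
+\|\phi_{xx}\|_{\rho^{2+2a}\mu,\,j}\le C_j\|f\|_{\mu,j+2}.
\end{equation}
\end{proposition}

\begin{proof}
Assume $\|f\|_{\mu,j+2}=1$. Since $\ell\ge|x|$, scaling gives
$\int_\T\mu\,dx\le C\tau^{\beta(1-a+\delta)-1}$, which is integrable in $\tau$. For $0<s\le\tau$,
the evolution operator $\mathcal U(\tau,s)$ of $\cL$ is a contraction of $L^1(\T)$ and preserves
parity. We define $\phi(\tau)=\int_0^\tau\mathcal U(\tau,s)f(s)\,ds$. This is an odd solution,
smooth for $\tau>0$. It satisfies the stated $L^1$ bound, and
\begin{equation}\label{eq:L1}
\|\phi(\tau)\|_{L^1(\T)}\le C\tau^{\beta(1-a+\delta)} .
\end{equation}
It is also smooth up to $\tau=0$ near every $x\ne0$. Indeed, subtract a smooth local solution with
zero initial value, and extend the difference by zero to $\tau<0$. The result solves a homogeneous
parabolic equation with smooth coefficients in the sense of distributions, and so it is smooth.

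We shall prove, for $2i+k\le j+2$, that
\begin{equation}\label{eq:pt}
|\p_\tau^i\p_x^k\phi|\le C\rho^{\delta-a-i/\beta}\omega_k,
\end{equation}
where $\omega_0=1$, $\omega_1=\rho^{-1}$, and $\omega_k=\rho^{-2}(\rho/\ell)^{1/4}\ell^{2-k}$ for
$k\ge2$. This implies \eqref{eq:lin}, because $\omega_k\le\ell^{-k}$ and
$\omega_{k+1}\le\rho^{-1}\ell^{-k}$.

Fix a point of $\Omega$ and let $r$ be the value of $\rho$ there. In the variables
$s=r^{-1/\beta}\tau$ and $y=x/r$, put
\[
\hat\phi=r^{a-\delta}\phi,\quad\hat f=r^{4+3a-\delta}f,\quad b=2r^{2+2a}q_0^2,
\qquad\text{so that}\quad\hat\phi_s-(b\hat\phi_y)_y=\hat f .
\]
The chosen point $(s_0,y_0)$ satisfies $|y_0|+s_0^\beta=1$. On the rectangle
\[
|y-y_0|\le2^{-7},\qquad\max(0,s_0-2^{-7})\le s\le s_0,
\]
we have $\rho\asymp r$ and $b\asymp1$. By \eqref{eq:q0}, all $\p_s^ib$ and $\p_s^ib_y$ are bounded
there. By \eqref{eq:L1}, $\hat\phi$ is bounded in $L^1$ of the rectangle. We use the local Schauder
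and $W^{2,1}_p$ estimates for parabolic equations \cite[Ch.~IV, \S10]{LSU}. By interpolation, the
lower-order term in these estimates can be taken to be the $L^1$ norm.

If $|y_0|\ge\frac12$, then $\ell\asymp r$ on the rectangle. All derivatives of $b$, and those of
$\hat f$ up to order $j+2$, are bounded. The Schauder estimate, either interior or up to the line
$s=0$ on which $\hat\phi=0$, gives \eqref{eq:pt}.

If $|y_0|<\frac12$, then $s_0>2^{-6}$, and the rectangle stays away from $s=0$. For $2i\le j+2$ we
have $|\p_s^i\hat f|\le C|y|^{-1/4}$, which belongs to $L^{7/2}$. We apply the interior
$W^{2,1}_{7/2}$ estimate successively to $\hat\phi,\p_s\hat\phi,\dots$, on shrinking rectangles. At
each step the additional source terms $(\p_s^lb\,\p_s^{i-l}\hat\phi_y)_y$, $l\ge1$, are already
bounded in $L^{7/2}$. Since $\frac72>3$, the parabolic Sobolev embedding bounds $\p_s^i\hat\phi$
and $\p_s^i\hat\phi_y$. This is \eqref{eq:pt} for $k=0,1$. For $k\ge2$, apply
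$\p_\tau^i\p_x^{k-2}$ to
\[
\phi_{xx}=\frac{\phi_\tau-4q_0(\p_xq_0)\phi_x-f}{2q_0^2}.
\]
The derivatives of $\phi$ on the right have order at most $2i+k$, and contain fewer than $k$
derivatives in $x$. So \eqref{eq:pt} follows from \eqref{eq:q0} by induction on $k$.
\end{proof}

\section{Estimate of the error}

\begin{proposition}\label{prop:fix}
For either model there is an odd $\phi\in S(\rho^{\delta-a})$ such that $q=q_0+\phi_x$ is
admissible and the functions \eqref{eq:W} associated with $A=q^2$ satisfy
\[
W\in S(\rho^\infty),\qquad\Sigma-\Sigma_*\in S(\rho^{\delta-a})\ \text{ on }\Omega_+ .
\]
\end{proposition}

The proof combines two lemmata. The first shows that $\cN\circ\cL^{-1}$ gains the factor
$\rho^\delta$ and loses seven derivatives. The second exchanges half of this gain for eight
derivatives. By \eqref{eq:lin} we can fix $c_0>0$ such that $q_0+(\cL^{-1}f)_x$ is admissible
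whenever $f\in S(\mu)$ is odd and $\|f\|_{\mu,7}\le c_0$.

\begin{lemma}\label{lem:gain}
For such $f$ and for every $j$,
\[
\|\cN[\cL^{-1}f]\|_{\rho^\delta\mu,\,j}\le C(j,\|f\|_{\mu,j+7}).
\]
\end{lemma}

\begin{proof}
Let $\phi=\cL^{-1}f$, and let all constants depend on $j$ and $\|f\|_{\mu,j+7}$. The three norms in
\eqref{eq:lin}, and hence the norm of $q$, are bounded up to order $j+5$.
Proposition~\ref{prop:wkb} thus applies up to order $j+3$. On $\Omega_+$ we have
\[
G_x=(\Sigma_x-q)+(q_0-q_*),\qquad G(\tau,1)=\Sigma(\tau,1)-\Sigma_*(\tau,1).
\]
By \eqref{eq:q0q*}, $\|G_x\|_{1/\ell,\,j+3}\le C$. Integration from $x$ to $1$ gives
$|\p_\tau^iG|\le C\rho^{-i/\beta}\log(4/\ell)$ for $2i\le j+3$. Since $\ell\ge\rho^{1+a}/2$,
\begin{equation}\label{eq:G}
\|G\|_{\rho^{-a/2},\,j+3}\le C,\qquad\|\Sigma\|_{\rho^{-a},\,j+3}\le C .
\end{equation}
By Proposition~\ref{prop:wkb}, $\kappa=2\Sigma_x$ satisfies \eqref{eq:kappa} and
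$\|\kappa\|_{\rho^{-1-a},\,j+1}\le C$. Lemma~\ref{lem:ode}(ii), applied to \eqref{eq:v}, gives
$\|v\|_{\rho^{-3-2a},\,j+1}\le C$.

We can now bound the terms of \eqref{eq:Nexp}, up to order $j$, with the following weights:
\[
\begin{array}{ll}
(q_0^3-q_*^3)_x,\quad v_x,\quad(\Sigma_x-q)v:\qquad&\rho^{-4-3a}\ve,\\[1mm]
(q_0\phi_x^2)_x,\quad(\phi_x^3)_x:&\rho^\delta\mu,\\[1mm]
G_\tau:&\rho^{-4-3a}\rho^{a/2},\\[1mm]
q\Sigma_x:&\rho^{-4-3a}\rho^{2+a}.
\end{array}
\]
In the second line we expand the derivative, and use the bounds for $\p_xq_0$, $\phi_x$ and
$\phi_{xx}$ in \eqref{eq:q0} and \eqref{eq:lin}. Since $\rho^a\le\ve\le2$, each of these weights is
at most $C\rho^{-4-3a}\ve^{1/4}=C\rho^\delta\mu$.
\end{proof}

\begin{lemma}\label{lem:smooth}
For every small $\sigma>0$ there is a linear operator $J_\sigma$, acting on the odd functions
$g\in S(\rho^\delta\mu)$ and with odd values, such that
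\[
\|J_\sigma g\|_{\mu,\,j+8}\le C_j\,\sigma^{\delta/2}\|g\|_{\rho^\delta\mu,\,j},\qquad
g-J_\sigma g\in S(\rho^\infty),
\]
with $C_j$ independent of $\sigma$. If $g_l\to g$ pointwise and $|g_l|\le C\rho^\delta\mu$, then
$J_\sigma g_l\to J_\sigma g$ pointwise.
\end{lemma}

\begin{proof}
Extend $\rho$ and $\ell$ evenly to $\tau\le0$. For small $c$, both vary by at most a fixed factor on
the rectangle with half-sides $c\rho^{1/\beta}$ in $\tau$ and $c\ell$ in $x$, centred at any point
near the origin and different from it. Indeed, on such a rectangle either $|\tau|$ varies by a
bounded factor, or $\ell\asymp\rho\asymp|x|$. By the Whitney construction \cite[\S1.4]{Ho}, a
punctured neighbourhood of the origin is covered, with bounded overlap, by such rectangles $Q_\nu$.
Let $\rho_\nu,\ell_\nu$ be the values at their centres. There are a partition of unity $\chi_\nu$,
and functions $\tilde\chi_\nu\in C_c^\infty(Q_\nu)$ equal to one on the support of $\chi_\nu$, all
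with uniformly bounded derivatives in the rescaled variables $\tau/\rho_\nu^{1/\beta}$ and
$x/\ell_\nu$.

Let $\mathsf k$ be a Schwartz function supported in $[0,\infty)$, with integral one and with all
higher moments equal to zero. One obtains it from the function in \cite[Ch.~VI, \S3.2]{St} by
multiplicative convolution with a bump function. Put $h_\nu=\rho_\nu^{\delta/18}$ and
\[
g_\nu(\tau,x)=\iint\mathsf k(s)\,\mathsf k(y)\,(\chi_\nu g)
\big(\tau+h_\nu^2\rho_\nu^{1/\beta}s,\ x+h_\nu\ell_\nu y\big)\,ds\,dy ,
\]
where $\chi_\nu g$ is extended by zero to the half-plane $\tau>0$. Let $J_\sigma g$ be the odd part
of $\sum_{\rho_\nu\le\sigma}\tilde\chi_\nu g_\nu$.

We estimate $g_\nu$ in the rescaled variables. A derivative of order at most $j+8$ is the product of
one of order at most $j$ and one of order at most $9$. Let the first act on $\chi_\nu g$ and the
second on the kernel. The cost is $h_\nu^{-9}=\rho_\nu^{-\delta/2}$, and the remaining factor
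$\rho_\nu^{\delta/2}\le\sigma^{\delta/2}$ gives the first assertion. By Taylor's formula and the
vanishing moments, every rescaled derivative of $g_\nu-\chi_\nu g$ is $O(h_\nu^M\rho^\delta\mu)$ on
$Q_\nu$, for every $M$. Since $g=\sum_{\rho_\nu\le\sigma}\tilde\chi_\nu\chi_\nu g$ near the origin,
the second assertion follows. The last one follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fix}]
Let $\mathcal Tf=J_\sigma\,\cN[\cL^{-1}f]$. By the two lemmata there are nondecreasing functions
$\Gamma_j$, independent of $\sigma$, such that
\[
\|\mathcal Tf\|_{\mu,j+8}\le\sigma^{\delta/2}\,\Gamma_j(\|f\|_{\mu,j+7})\qquad
\text{whenever }\|f\|_{\mu,7}\le c_0 .
\]
Define $M_7=c_0$ and $M_{j+8}=\sigma^{\delta/2}\Gamma_j(M_{j+7})$ for $j\ge0$, and fix $\sigma$ so
small that $M_8\le c_0$. Then $\mathcal T$ maps the set
\[
\cK=\{f\in C^\infty(\Omega)\text{ odd}:\ \|f\|_{\mu,j}\le M_j\ \text{ for all }j\ge7\}
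\]
into itself. This set is nonempty and convex. By the Arzel\`a-Ascoli theorem it is compact in the
Fr\'echet space $C^\infty(\Omega)$.

To check that $\mathcal T$ is continuous, let $f_l\to f$ in $\cK$. Since $\mu$ is integrable,
$f_l\to f$ in $L^1(\Omega)$. By Proposition~\ref{prop:lin}, $\cL^{-1}f_l$ converges to $\cL^{-1}f$ in
$L^1$, and hence in $C^\infty(\Omega)$, where it is bounded. At each fixed $\tau$ the chemical
potentials converge uniformly, so the densities converge in $L^1(\T)$. By \eqref{eq:G}, their
logarithms converge in $C^\infty(\Omega)$. Thus $\cN[\cL^{-1}f_l]\to\cN[\cL^{-1}f]$ pointwise, with
the bound of Lemma~\ref{lem:gain}. Therefore $\mathcal Tf_l\to\mathcal Tf$ pointwise, and by
compactness also in $\cK$.

The Schauder-Tychonoff theorem gives $f\in\cK$ with $\mathcal Tf=f$. For $\phi=\cL^{-1}f$ we find,
by \eqref{eq:LN},
\[
qW=\cN[\phi]-f=\cN[\phi]-J_\sigma\cN[\phi]\in S(\rho^\infty).
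\]
Since $1/q\in S(\rho^{1+a})$, we get $W\in S(\rho^\infty)$. Finally, $\Sigma-\Sigma_*=\phi+G$ belongs
to $S(\rho^{\delta-a})$ by \eqref{eq:lin} and \eqref{eq:G}.
\end{proof}

\section{Formation of vacuum}

\begin{theorem}\label{thm:main}
Let $d\ge1$, $T>0$ and $0<a<1$. Consider the local model with $\theta\ge0$, or the nonlocal model
with $\theta>0$, and let $n_0=\nn[A_0]$ with $A_0\in C^\infty(\T^d)$. Then there are a potential
$V\in C^\infty([0,T]\times\T^d)$ and a classical solution on $[0,T)$, with $n(0)=n_0$, that have
the following properties.
\begin{enumerate}
\item[(i)] The density extends smoothly to $[0,T]\times\T^d$, and it vanishes exactly on the set
$\{t=T,\ x_1=0\}$. The potential vanishes to infinite order on this set.
\item[(ii)] The asymptotic relations \eqref{eq:intro} hold, with a constant $c>0$.
\item[(iii)] As $t\to T$, we have $\max_xA-\min_xA\asymp(T-t)^{-(1+a)/(2+a)}$.
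\end{enumerate}
In particular, the problem with data $n_0$ and $V$ has no classical solution on $[0,T]$.
\end{theorem}

\begin{proof}
Take first the one-dimensional solution of Proposition~\ref{prop:fix}. Its potential
$V^\sharp=\int_0^xW\,dx'$ is smooth on $[0,1]\times\T$ and vanishes to infinite order at $(0,0)$.
Its density $n^\sharp=e^{2\Sigma}$ satisfies
\[
\log n^\sharp=2\Sigma_*(\tau,|x|)+O(\rho^{-7a/8}),\qquad\Sigma\in S(\rho^{-a}).
\]
Since $-\Sigma_*\asymp\rho^{-a}$, we get $n^\sharp\in S(\rho^\infty)$, and $n^\sharp$ vanishes only
at $(0,0)$. The function $\Sigma_*$ is increasing in $x$, so Proposition~\ref{prop:profile} gives
(ii) with $c=2c_*$. Property (iii) follows from $q\asymp\rho^{-1-a}$.

In dimension $d$ put $A^\sharp(t,x)=q^2(T-t,x_1)$. By separation of variables,
$\nn[A^\sharp]=2^{1-d}n^\sharp(T-t,x_1)$ for both models. So $A^\sharp$ is a solution with potential
$V^\sharp(T-t,x_1)$.

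It remains to connect $A_0$ to $A^\sharp$. Let $\zeta(t)$ be a smooth function, equal to $0$ for
$t\le T-\frac12\min(1,T)$ and to $1$ near $T$. Put $A=(1-\zeta)A_0+\zeta A^\sharp$ and $n=\nn[A]$.
For $t<T$ the function $\p_tn$ has mean zero. Hence \eqref{eq:QDD}, read as an elliptic equation
for $V$, has a unique solution with $V(t,0)=0$, and this solution is smooth on $[0,T)\times\T^d$.
For $t$ near $T$ it equals $V^\sharp(T-t,x_1)$. The last assertion of the theorem follows from
Lemma~\ref{lem:uniq}.
\end{proof}

\begin{theorem}\label{thm:small}
For the local model, the potential in Theorem~\ref{thm:main} can be chosen so that it vanishes to
infinite order on all of $\{T\}\times\T^d$. Consequently, for every $k$ and every $\eta>0$, there
are $T'>0$, a smooth positive initial density and a smooth potential with
$\|V\|_{C^k([0,T']\times\T^d)}\le\eta$, for which the solution of \eqref{eq:L} reaches zero at
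time $T'$.
\end{theorem}

\begin{proof}
It is enough to modify the one-dimensional solution. Define
\[
R[\Sigma]=\Sigma_\tau-\tfrac12(\p_x+2\Sigma_x)\,\p_x\big(\Sigma_{xx}+\Sigma_x^2-2\theta\Sigma\big).
\]
In the local model $A-E_0=\Sigma_{xx}+\Sigma_x^2$. So, for any even density $e^{2\Sigma}$ of mass
one, \eqref{eq:W} and \eqref{eq:v} give
\begin{equation}\label{eq:WR}
W_x+2\Sigma_xW=-2R[\Sigma],\qquad W(\tau,0)=0 .
\end{equation}
Let $\Sigma$ be given by Proposition~\ref{prop:fix}. Then $R[\Sigma]\in S(\rho^\infty)$. Since $R$
is a polynomial in the derivatives of its argument, $R[\Sigma+b]\in S(\rho^\infty)$ for every
$b\in S(\rho^\infty)$.

We choose smooth even functions $b_1,b_2,\dots$ of $x$, each vanishing to infinite order at $x=0$.
Suppose that $R_i=R[\Sigma+\tau b_1+\dots+\tau^ib_i]$ is $O(\tau^i)$, as is the case for $i=0$. Put
\[
b_{i+1}=-\frac{\p_\tau^iR_i(0,\cdot)}{(i+1)!}.
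\]
For $x\ne0$ we have $R_{i+1}=R_i+(i+1)\tau^ib_{i+1}+O(\tau^{i+1})$. Thus the Taylor coefficients of
$R_{i+1}$ in $\tau$ vanish up to degree $i$, for $x\neq0$ and by continuity for $x=0$. Borel's lemma
gives a smooth even function $b$ on $[0,1]\times\T$ with Taylor series $\sum_i\tau^ib_i$. Then
$b\in S(\rho^\infty)$, and $R[\Sigma+b]$ is smooth and vanishes to infinite order on $\tau=0$.

The mass $\Lambda(\tau)=\int_\T e^{2(\Sigma+b)}$ is smooth and positive on $[0,1]$. Its derivative
$\Lambda'=2\int_\T e^{2(\Sigma+b)}R[\Sigma+b]$ vanishes to infinite order at $\tau=0$. Put
$\tilde\Sigma=\Sigma+b-\frac12\log\Lambda$. The density $e^{2\tilde\Sigma}$ has mass one, and
$R[\tilde\Sigma]\in S(\tau^M)$ for every $M$. The coefficient $2\tilde\Sigma_x$ satisfies the
hypotheses of Lemma~\ref{lem:ode}(ii). By \eqref{eq:WR}, the corresponding force $\tilde W$ belongs
to $S(\tau^M)$ for every $M$. As $\rho,\ell\ge\tau$, it is smooth up to $\tau=0$ and vanishes there
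to infinite order.

The modification changes $\Sigma$ by a smooth bounded function and $A$ by a bounded function, so
(i)--(iii) persist. For the last assertion, restrict the solution to $[T-T',T]$ with $T'$ small.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also produces vacuum in the self-consistent models. There
$V=V_{\rm ext}+V_P$, where $V_P$ is the solution with mean zero of $-\Delta V_P=n-D$, and $D$ is a
smooth doping profile of mass one. Since $n$ is smooth on $[0,T]\times\T^d$, so are $V_P$ and
$V_{\rm ext}=V-V_P$. Lemma~\ref{lem:uniq} remains valid, because the Poisson term in its proof has
the favourable sign.
\end{remark}

\begin{remark}
Near the singular point, the force in Proposition~\ref{prop:fix} is $q^{-1}(1-J_\sigma)\cN[\phi]$.
It only removes high frequencies, which the reversed diffusion \eqref{eq:bulk} would amplify. Our
argument does not show that it can be taken equal to zero, or independent of time. It does show that
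an estimate excluding vacuum for the DLSS equation would have to fail under perturbations of the
potential that are arbitrarily small in any given $C^k$ norm.
\end{remark}

\end{document}
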